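\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tn}{\mathfrak{t}_n}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cvd}{\ \xrightarrow{(d)}\ }

\title{Necessary and sufficient conditions for condensate fluctuations\\ in non-generic Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kortchemski proved that the maximal degree of a large subcritical Galton--Watson tree has stable fluctuations when the offspring mass function is regularly varying. We determine all non-generic offspring distributions for which a limit theorem of this kind holds, under mild regularity of the normalizing sequences and with no prior assumption on the tail. The limit has to be stable, the offspring distribution has to lie in the corresponding domain of attraction, and convergence is equivalent to an explicit condition. In the Gaussian case the scale need not be that of the central limit theorem: it can be of larger order than $\sqrt n$ even when all moments are finite.

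\medskip
\noindent\emph{Keywords.} Condensation, Galton--Watson trees, stable laws, exponential tilting.

\noindent\emph{AMS subject classifications.} Primary 60J80, 60F05; secondary 60F10, 60E07.
\end{abstract}

\section*{Introduction}

Let $\tn$ be a Galton--Watson tree with offspring distribution $\mu$, conditioned to have $n$ vertices. If $\mu$ has mean $\m<1$ and no exponential moment, then it cannot be tilted into a critical distribution, and $\tn$ is called \emph{non-generic}. Jonsson \& Stef\'ansson \cite{JS11} found that, for power laws, one vertex of $\tn$ has about $(1-\m)n$ children. Janson \cite{Jan12} obtained the fluctuations of this degree.

\paragraph{Earlier work.} Denote by $\Delta_n\ge D_n$ the two largest out-degrees of $\tn$. Kortchemski \cite[Theorem 1]{Kor15} showed that if $\mu_k=\mathcal L(k)k^{-1-\theta}$, with $\theta>1$ and $\mathcal L$ slowly varying, then
\begin{equation}\label{eq:K}
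\frac{\Delta_n-(1-\m)n}{B_n}\cvd -Y .
\end{equation}
Here $Y$ is a centered spectrally positive stable variable of index $2\wedge\theta$, and $(B_n)$ is regularly varying. He also identified the limit of $D_n/B_n$. Stufler \cite{Stu20} proved a local limit theorem under the same hypothesis, and the case $\theta=1$ is treated in \cite{KV25,BS26}. The proofs in \cite{Kor15,Stu20,KV25} use the one-big-jump theorem of Armend\'ariz \& Loulakis \cite{AL11}; see also \cite{DDS08,BBY23}. For stretched exponential weights and some of their smooth relatives, Gaussian fluctuations around a corrected centering follow from \cite{Nag68,AGL13,EJU19}.

These works start from a hypothesis on the tail of $\mu$ and deduce a limit theorem. Our aim is to find the exact range of validity of such theorems.

\paragraph{Notation and assumptions.} Throughout, $\mu$ is a probability distribution on $\mathbb Z_+$ such that $\m<1$, $\sum_k\mu_ke^{\lambda k}=\infty$ for all $\lambda>0$, and the support of $\mu$ has greatest common divisor $1$. Nothing else is assumed on $\mu$. We set $\gamma=1-\m$, and $S_n$ is a sum of $n$ independent variables $\xi_1,\dots,\xi_n$ with law $\mu$.

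A \emph{regular scale} is a positive nondecreasing sequence $(b_n)$ such that
\[
b_n\to\infty,\qquad b_n=o(n),\qquad \lim_{\eta\downarrow0}\limsup_{n\to\infty}b_{\lfloor(1+\eta)n\rfloor}/b_n=1 .
\]
Every regularly varying sequence of positive index which is $o(n)$ is equivalent to a regular scale. We write $b(x)=b_{\lfloor x/\gamma\rfloor}$. A \emph{regular centering} is a sequence $(a_n)$ such that $\max_{0\le h\le b_n}|a_{n+h}-a_n-\gamma h|=o(b_n)$. For instance, this holds if $a_{n+1}-a_n\to\gamma$.

For $\alpha\in[1,2]$ and $\sigma>0$, let $\Lambda_{\alpha,\sigma}$ be the measure on $[0,\infty)$ giving mass $\sigma^2u^{2-\alpha}$ to $[0,u]$ for all $u>0$. Define the stable variable $Y_{\alpha,\sigma}$ by
\begin{equation}\label{eq:LK}
\E\big[e^{i\theta Y_{\alpha,\sigma}}\big]=\exp\int_{[0,\infty)}\frac{e^{i\theta y}-1-i\theta y\one_{y\le1}}{y^2}\,\Lambda_{\alpha,\sigma}(dy),
\end{equation}
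so that $Y_{2,\sigma}$ is centered Gaussian with variance $\sigma^2$. Finally, set
\[
\varphi_L(\lambda)=\sum_{y\le L}\mu_ye^{\lambda y},\qquad m_L(\lambda)=\varphi_L'(\lambda)/\varphi_L(\lambda).
\]

\paragraph{The criterion.} We say that Condition $(C_{\alpha,\sigma})$ holds at scale $(b_n)$ if there is a $C^2$ function $g$ on $[0,\infty)$ such that, with $\rho_x(y)=\mu_ye^{g(x)-g(x-y)}$, the following hold as $x\to\infty$, for every $u>0$:
\begin{enumerate}
\item[(C0)] $g'(x)\to0$ and $b(x)^2g''(x)\to0$;
\item[(C1)] $\displaystyle\sum_{x<k\le x+ub(x)}\mu_ke^{g(k)}\sim ub(x)$;
\item[(C2)] $\displaystyle\sum_{y\le b(x)}y\rho_x(y)\to\m$ \ and \ $\displaystyle\frac{x}{\gamma b(x)^2}\sum_{y\le ub(x)}(y-\m)^2\rho_x(y)\to\sigma^2u^{2-\alpha}$;
\item[(C3)] $\displaystyle\lim_{K\to\infty}\limsup_{x\to\infty}\ x\sum_{Kb(x)<y\le2x/3}\rho_x(y)=0$.
\end{enumerate}
Thus $e^{-g}$ describes $\mu$ on average over windows of length $b(x)$, while the individual masses $\mu_k$ are unrestricted. Condition (C2) is the usual domain of attraction condition for the tilted weights $\rho_x$, and (C3) excludes a second large vertex.

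\begin{thmintro}\label{thm:1}
Let $(b_n)$ be a regular scale.
\begin{enumerate}
\item[(i)] Suppose that, for some regular centering, $(\Delta_n-a_n)/b_n$ converges in distribution to a non-constant random variable $Z$. Then there are $\alpha\in[1,2]$ and $\sigma>0$ such that $Z$ is distributed as $-Y_{\alpha,\sigma}$ plus a constant, and $(C_{\alpha,\sigma})$ holds.
\item[(ii)] Conversely, suppose that $(C_{\alpha,\sigma})$ holds. For large $n$, the equation $a=n(1-m_{b_n}(g'(a)))$ has a unique solution $a_n\in[\gamma n/2,n]$. This is a regular centering, and for every $u>0$,
\[
\frac{\Delta_n-a_n}{b_n}\cvd-Y_{\alpha,\sigma},\qquad \P(D_n\le ub_n)\to\exp\Big(-\frac{\sigma^2(2-\alpha)}{\alpha}u^{-\alpha}\Big).
\]
\end{enumerate}
\end{thmintro}

In particular, a limit theorem for $\Delta_n$ always entails one for $D_n$. It also constrains the untilted distribution.

\begin{thmintro}\label{thm:2}
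In the situation of Theorem \ref{thm:1} (i), $\mu$ is in the domain of attraction of a stable law of index $\alpha$. If $\alpha<2$, then one may choose $g$ with $b(x)g'(x)\to0$, and
\begin{equation}\label{eq:tail}
n\mu((ub_n,\infty))\to\sigma^2(2-\alpha)u^{-\alpha}/\alpha,\qquad u>0 .
\end{equation}
\end{thmintro}

\paragraph{The classical normalization.} For the convergence \eqref{eq:K}, and for all non-Gaussian limits, the function $g$ can be eliminated. Set $I_n=(\gamma n,\gamma n+b_n]$ and consider the conditions
\begin{enumerate}
\item[(A1)] $\mu(I_n)>0$ for large $n$, and $\mu((\gamma n,\gamma n+ub_n])\sim u\mu(I_n)$ for every $u>0$;
\item[(A2)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\frac{n\,\P(\xi_1+\xi_2\in I_n,\ \xi_1\wedge\xi_2>Kb_n)}{\mu(I_n)}=0$.
\end{enumerate}

\begin{thmintro}\label{thm:3}
Let $(b_n)$ be a regular scale.
\begin{enumerate}
\item[(i)] Let $Y$ be a centered spectrally positive stable variable of index in $(1,2]$. Then $(\Delta_n-\gamma n)/b_n\cvd-Y$ if and only if $(S_n-\m n)/b_n\cvd Y$ and (A1), (A2) hold.
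\item[(ii)] Let $\alpha\in[1,2)$. Then $(\Delta_n-a_n)/b_n\cvd-Y_{\alpha,\sigma}$ for some regular centering if and only if \eqref{eq:tail}, (A1) and (A2) hold.
\end{enumerate}
\end{thmintro}

Assertion (i) gives the optimal hypothesis for \eqref{eq:K}. It allows $\mu$ to vanish on most integers.

\begin{corintro}\label{cor:1}
Let $r\ge1$, $\theta>1$, $\theta\ne2$ and $\alpha=2\wedge\theta$. Suppose that $\mu$ gives mass $cj^{-1-r\theta}$ to $\lfloor j^r\rfloor$ for $j\ge1$, and the remaining mass to $0$. Then \eqref{eq:K} holds with $B_n$ a multiple of $n^{1/\alpha}$ if and only if $r<\alpha/(\alpha-1)$.
\end{corintro}

\paragraph{Anomalous Gaussian fluctuations.} When $\alpha<2$, the scale of $\Delta_n$ is that of $S_n$, by \eqref{eq:tail}. This is false for $\alpha=2$, so the tilt in (C2) cannot be dispensed with.

\begin{thmintro}\label{thm:4}
There exist a non-generic $\mu$ with $\mu_k\le e^{-k/\ln k}$ for large $k$, an unbounded slowly varying function $v$ and a regular centering such that $(\Delta_n-a_n)/\sqrt{nv(n)}$ converges in distribution to a standard Gaussian variable.
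\end{thmintro}

The main difficulty lies in Theorem \ref{thm:1} (i), where no estimate on $\P(S_n=n-1)$ is available at the outset. We first bound $D_n$ by an induction on $n$. We then vary the size of the tree over a window and obtain a functional equation, which forces $\mu$ to be locally exponential. For the converse, tilting a truncated walk by the slope $g'$ is classical for stretched exponential laws \cite{Nag68,EJU19}. Conditions (C1) and (C3) are relatives of the insensitivity and truncation conditions of \cite{DDS08}, and our bound on several large jumps is in the spirit of Kesten's bound for subexponential distributions.

Section 1 collects the facts on random walks that we use. Section 2 contains the proofs, and Section 3 discusses what remains open.

\section{Galton--Watson trees and random walks}

The letters $c,C$ denote positive constants which may change from line to line. Dependence on $n$ is often omitted.

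\subsection{Coding the degrees}

Set $V_n=n-S_n$, $M_n=\max_{i\le n}\xi_i$ and $q_n=\P(V_n=1)$. The walk $V$ has drift $\gamma$ and steps at most $1$. We use two standard facts \cite[Chapter 6]{Pit06}. First, the multiset of out-degrees of $\tn$ is distributed as $\{\xi_1,\dots,\xi_n\}$ given $V_n=1$. Hence, for $k>L$,
\begin{equation}\label{eq:law}
q_{i+1}\,\P(\Delta_{i+1}=k,\ D_{i+1}\le L)=(i+1)\,\mu_k\,\P(V_i=k,\ M_i\le L).
\end{equation}
Second, for any step distribution of this type, the hitting time $\tau_k$ of $k\ge1$ satisfies Kemperman's formula $\P(\tau_k=i)=\frac ki\P(V_i=k)$.

\subsection{Tilted walks}

Under $\P^{\lambda,L}$, the $\xi_i$ are independent with law $\mu_ye^{\lambda y}\one_{y\le L}/\varphi_L(\lambda)$. Their mean is $m_L(\lambda)$, their variance is $m_L'(\lambda)$, and
\begin{equation}\label{eq:tilt}
\P(S_i=z,\ M_i\le L)=\varphi_L(\lambda)^ie^{-\lambda z}\,\P^{\lambda,L}(S_i=z).
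\end{equation}
If $L=O(b)$, changing $\lambda$ by $O(1/b)$ changes these probabilities for one step, and therefore the variance, by at most a bounded factor.

\begin{lem}\label{lem:lln}
Let $L\to\infty$ and let $\lambda$ be a sequence with $\m\le\liminf m_L(\lambda)\le\limsup m_L(\lambda)<\infty$. Then $\lambda\to0$ and $\varphi_L(\lambda)\to1$. If $m_L(\lambda)\to\m$ and $\beta\to\infty$, then $\sup_{h\ge0}|V_h-\gamma h|/(h+\beta)\to0$ in $\P^{\lambda,L}$-probability.
\end{lem}

\begin{proof}
For fixed $\eta>0$ we have $\lim m_L(-\eta)<\m$. Also $\varphi_L(\eta)\to\infty$, whence $m_L(\eta)\to\infty$. So $\lambda\to0$. The tilted laws are tight, which forces $\varphi_L(\lambda)\to1$. If the means converge to $\m$, a tilted variable $\xi'$ can be coupled with $\xi$ of law $\mu$ so that $\E|\xi-\xi'|\to0$. We conclude with the strong law of large numbers for $\mu$ and the maximal inequality $\P(\sup_hh^{-1}\sum_{i\le h}|\xi_i-\xi_i'|>\e)\le\E|\xi-\xi'|/\e$.
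\end{proof}

Given a scale $(b_n)$, introduce the measures
\[
\Lambda_n^\lambda=\frac n{b_n^2}\sum_y(y-\m)^2\mu_ye^{\lambda y}\,\delta_{y/b_n}.
\]
Suppose that $m_{Kb_n}(\lambda)\to\m$. Under $\P^{\lambda,Kb_n}$ we then have $\Var(S_n)\sim b_n^2\Lambda_n^\lambda([0,K])$. If moreover the restriction of $\Lambda_n^\lambda$ to $[0,K]$ converges weakly to $\Lambda$, then $(S_n-\E S_n)/b_n$ converges to the law with characteristic exponent $\int(e^{i\theta y}-1-i\theta y)y^{-2}\Lambda(dy)$. This is the limit theorem for triangular arrays with bounded variance \cite[Section 28]{Bil95}. For domains of attraction we refer to \cite[XVII.5]{Fel71}.

\subsection{Regular normalizations}

A regular scale satisfies $b_{n'}\sim b_n$ when $n'\sim n$, and $b_n/b_{n'}\le C(n/n')^C$ for $n\ge n'$. A regular centering satisfies
\begin{equation}\label{eq:reg}
a_n-a_{n'}=\gamma(n-n')+o(n-n'+b_n)\qquad\text{as } n\ge n'\to\infty,
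\end{equation}
as one sees by splitting $[n',n]$ into steps of length $\lfloor b_\cdot\rfloor$. In particular $a_n\sim\gamma n$, and every large $x$ is of the form $a_n+o(b_n)$. Under (C0), the function $g$ differs by $o(1)$ from its tangent at $x$ on any interval $x+O(b(x))$. We use these facts without further notice.

\section{Limit theorems for the maximal degree}

In Sections \ref{sec:second}--\ref{sec:da} we work under the hypothesis of Theorem \ref{thm:1} (i).

\subsection{The second largest degree}\label{sec:second}

Rank the $\xi_i$ in decreasing order, breaking ties with independent uniform marks. For $L\ge1$, let $\mathcal E_j$ be the event that $\xi_1>L$, that $V$ first returns to $0$ at time $j$, and that $\xi_1$ ranks first among $\xi_1,\dots,\xi_j$. Set $e_j=\P(\mathcal E_j)$. Note that $e_j=0$ for $j\le L$.

\begin{lem}\label{lem:second}
For every $\e\in(0,1/2]$ there is $K$ such that, for large $N$, all $L\ge Kb_N$ and all $n\le N$,
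\[
\P(D_n>L)\le\e\qquad\text{and}\qquad n\sum_{j<n}e_jq_{n-j}\le4q_n .
\]
\end{lem}

\begin{proof}
We use induction on $n$, the case $n\le L$ being trivial. Sizes with $q_n=0$ are ignored in the first inequality.

Suppose that $\mathcal E_j$ holds, that $V_n-V_j=1$, and that at most one of $\xi_{j+1},\dots,\xi_n$ exceeds $L$. Then $V_n=1$, and $\xi_1$ ranks first or second among $\xi_1,\dots,\xi_n$. These events are disjoint for distinct $j$. By the induction hypothesis and exchangeability, $\frac12\sum_{j<n}e_jq_{n-j}\le2q_n/n$. This is the second inequality.

Set $z=a_n-\gamma L/4\ge\gamma n/2$. Suppose now that $V_n=1$, that $\xi_n\ge z$ ranks first, and that $\xi_1>L$ ranks second. Then $V_1<0$ and $V_{n-1}=\xi_n\geq z$. As $V$ has steps at most $1$, the event $\mathcal E_j$ holds for some $j$ with $L<j<n-z$. Therefore
\[
q_n\P(D_n>L,\ \Delta_n\ge z)\le n^2\sum_{L<j<n-z}e_j\,\frac{q_{n-j}\P(\Delta_{n-j}\ge z)}{n-j}.
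\]
For these $j$ we have $n-j\ge\gamma n/2$, and $z-a_{n-j}\ge\gamma L/4$ by \eqref{eq:reg}. Given $\e'>0$, tightness of $(\Delta_n-a_n)/b_n$ lets us choose $K$ such that $\P(\Delta_{n-j}\ge z)$ and $\P(\Delta_n<z)$ are at most $\e'$. Then $\P(D_n>L)\le\e'+8\e'/\gamma$, which is at most $\e$ for small $\e'$.
\end{proof}

\subsection{A functional equation}

\begin{prop}\label{prop:structure}
The variable $-Z$ is infinitely divisible with no negative jumps. Let $\Pi$ be its L\'evy measure, and let $\Lambda$ be equal to $y^2\Pi(dy)$ on $(0,\infty)$, with $\Lambda(\{0\})$ the variance of the Gaussian part. There is a sequence $\lambda_n\to0$ such that $m_{b_n}(\lambda_n)\to\m$ and $\Lambda_n^{\lambda_n}\to\Lambda$ vaguely on $[0,\infty)$.

If $Z$ is non-lattice, we may require in addition that $n(1-m_{b_n}(\lambda_n))=a_n+O(b_n)$ and that, for some constants $c_n$,
\begin{equation}\label{eq:flat}
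c_n\sum_k\mu_ke^{\lambda_nk}\,\delta_{(k-a_n)/b_n}\longrightarrow\text{Lebesgue measure, vaguely on }\R .
\end{equation}
\end{prop}

\begin{proof}
We start from an arbitrary subsequence and extract further ones freely. Write $b=b_n$. After adding a multiple of $b_n$ to $a_n$, we may assume that $\P(Z>0)$ and $\P(Z<0)$ both exceed $2\delta$, for some $\delta>0$. By Lemma \ref{lem:second}, $\e(K):=\limsup\P(D_n>Kb_n/2)$ tends to $0$ as $K\to\infty$. Fix an integer $K_0$ with $\e(K_0)<\delta$.

\smallskip\emph{Step 1: varying the size.} Let $K\ge K_0$. Let $\lambda,\beta$ be sequences such that $m_{Kb}(\lambda)\to\m$, $b\le\beta=o(n)$ and $b/\beta\to r$. Assume that the law of $(V_n-a_n)/\beta$ under $\P^{\lambda,Kb}$ converges to some probability measure $f$. Put $x_k=(k-a_n)/\beta$, $t_i=\gamma(i-n)/\beta$, and
\[
w_n=\sum_{k>Kb}\mu_ke^{\lambda k}\delta_{x_k},\qquad J_n=\gamma\sum_{k>Kb}\sum_i\mu_ke^{\lambda k}\,\P^{\lambda,Kb}(V_i=k)\,\delta_{(x_k,t_i)}.
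\]
The following properties hold uniformly for bounded $t_i$ and $x_k$.
\begin{enumerate}
\item[(a)] The restriction of $J_n$ to the line $t=t_i$ is proportional to the law of $(\Delta_{i+1}-a_n)/\beta$, conditioned on the event $\{D_{i+1}\le Kb<\Delta_{i+1}\}$. This event has probability at least $1-\e(K)-o(1)$. Without the conditioning, $(\Delta_{i+1}-a_n)/\beta-t_i$ converges in distribution to $rZ$.
\item[(b)] The measure $\gamma\sum_i\P^{\lambda,Kb}(V_i=k)\delta_{t_i}$ is vaguely asymptotic to the image of $f$ under $y\mapsto x_k-y$.
\end{enumerate}
Indeed, (a) follows from \eqref{eq:law}, \eqref{eq:tilt} and \eqref{eq:reg}. For (b), apply Lemma \ref{lem:lln} to the increments of $V$ after and before time $n$. This gives $\tau_k=n+(k-V_n)/\gamma+o(\beta)$ in probability. Then use Kemperman's formula and $\gamma i/k\to1$.

By (b), if a multiple of $w_n$ converges vaguely to $w$, then the same multiple of $J_n$ converges vaguely to the image of $w\otimes f$ under $(x,y)\mapsto(x,x-y)$.

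\smallskip\emph{Step 2: compactness.} Define $\lambda=\lambda^K$ by $m_{Kb}(\lambda)=1-a_n/n$. Under $\P^{\lambda,Kb}$, the variable $V_n$ has mean $a_n$ and variance $s^2\le nKb$. Take $\beta=b\vee s$. Along a subsequence, Step 1 applies with a centered $f$. If $r=0$, then $f$ is standard Gaussian by Lindeberg's theorem.

There is a point $y$ in the support of $f$ with $\P(rZ>y)>2\delta$: take $y\le0$ if $r>0$, and $y=-1$ if $r=0$. Choose $\eta>0$ and $A'$ with $\P(y+5\eta<rZ<A')>2\delta$. Fix $x\in\R$, and set $T=[x-y-\eta,x-y+2\eta]$ and $A\ge A'-y+2\eta$. For large $n$, properties (b), (a) and (b) give in turn
\[
c\,w_n([x,x+\eta])\le J_n(\R\times T)\le\delta^{-1}J_n([x+4\eta,x+A]\times T)\le2\delta^{-1}w_n([x+4\eta,x+A]).
\]
So extending an interval of length at least $A$ by $\eta$ to the left multiplies its $w_n$-mass by a bounded factor. The same holds to the right, by symmetry. For large $A$ these masses are positive, by (a). Consequently,
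\begin{equation}\label{eq:harnack}
\text{any two fixed intervals of length at least $A$ have $w_n$-masses of the same order.}
\end{equation}
After normalization, $w_n$ therefore has a subsequential vague limit $w$ which charges every closed interval of length $A$. If $r=0$, then (a) shows that the limit of $J_n$ is carried by the diagonal. This is impossible, since $f$ is Gaussian. Hence $s=O(b)$. From now on we take $\beta=b$.

\smallskip\emph{Step 3: removing the cutoff.} Apply Step 2 to every integer $K\ge K_0$. Property \eqref{eq:harnack} holds for both $\lambda^K$ and $\lambda^{K_0}$, so $\lambda^K-\lambda^{K_0}=O(1/b)$. From now on $\lambda=\lambda^{K_0}$, and $w$ is the corresponding limit. The bound $s=O(b)$ shows that $\Lambda_n^\lambda([0,K])$ is bounded for every $K$. We may thus assume that $\Lambda_n^\lambda\to\Lambda'$ vaguely. Set $\Pi'(dy)=y^{-2}\Lambda'(dy)$ on $(0,\infty)$.

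Consider only values $K\ge K_1>K_0$ such that $K$ and $K_1$ are not atoms of $\Lambda'$. Changing the cutoff moves $\E V_n$ by $O(b)$. So, along a subsequence, Step 1 applies with a limit $f^K$, and
\[
F^K:=e^{\Pi'((K_1,K])}f^K=f^{K_1}*\sum_{j\ge0}\frac{\check\Pi_K^{*j}}{j!},
\]
where $\check\Pi_K$ is the reflection of the restriction of $\Pi'$ to $(K_1,K]$. These measures increase to a measure $F$.

Let $\psi\ge0$ be continuous, compactly supported, and positive on a closed interval of length $A$. Then $W_\psi(y)=\int\psi(x-y)w(dx)$ is continuous and positive. The image of $\psi(t)J_n(dx,dt)$ under $(x,t)\mapsto x-t$, normalized like $w_n$, converges vaguely to $W_\psi f^K$. By (a), it is tight and its total mass converges as well. Writing $|\cdot|$ for total mass, we get from (a)
\[
W_\psi F^K\le\frac{|W_\psi F^K|}{1-\e(K)}\,\mathrm{Law}(Z),\qquad |W_\psi F^K|\le\frac{|W_\psi F^{K_1}|}{1-\e(K_1)} .
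\]
For the second inequality we compared the two cutoffs in \eqref{eq:law} and \eqref{eq:tilt}, using that $(\varphi_{Kb}(\lambda)/\varphi_{K_1b}(\lambda))^i\to e^{\Pi'((K_1,K])}$ for $i\sim n$. Letting $K\to\infty$, we conclude that $W_\psi F$ is a positive finite multiple of $\mathrm{Law}(Z)$.

\smallskip\emph{Step 4: solving the equation.} The last conclusion also applies to translates of $\psi$. So for every $v\in\R$, the ratio $W_\psi(y+v)/W_\psi(y)$ does not depend on $y$ in the support of $Z$. The set $G$ of all $u$ such that $W_\psi(\cdot+u)/W_\psi$ is constant is therefore a closed subgroup of $\R$ which contains the differences of points of this support. On $G$, the constant is a continuous homomorphism, hence of the form $e^{-\kappa u}$. It follows that $\mathrm{Law}(Z)$ is proportional to $e^{-\kappa y}F(dy)$.

In particular this measure is finite, which gives $\int_{K_1}^\infty e^{\kappa y}\Pi'(dy)<\infty$. By the formula for $F^K$, the variable $-Z$ is infinitely divisible with $\Lambda=e^{\kappa y}\Lambda'$. We take $\lambda_n=\lambda+\kappa/b$. If $Z$ is non-lattice, then $G=\R$. So $W_\psi(y)=e^{-\kappa y}W_\psi(0)$ for all $\psi$, and $w$ is a multiple of $e^{-\kappa x}dx$. This proves \eqref{eq:flat}. The relation $n(1-m_b(\lambda_n))=a_n+O(b)$ holds by construction.

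It remains to return to the full sequence. The measure $\Lambda$ is determined by $Z$, and the convergences above are metrizable. We may thus choose, for each $n$, a pair $(\lambda_n,c_n)$ which nearly minimizes the distance to the limits. In the non-lattice case, \eqref{eq:flat} determines $\lambda_n$ up to $o(1/b_n)$, so the $O(b_n)$ estimate also passes to the full sequence.
\end{proof}

\subsection{Identification of the limit}

If $\Pi=0$, then $Z$ is Gaussian. The other case is settled by the next result.

\begin{prop}\label{prop:stable}
If $\Pi\ne0$, then $\Lambda=\Lambda_{\alpha,\sigma}$ with $\alpha\in[1,2)$. Moreover $\lambda_nb_n\to0$, and \eqref{eq:tail} holds.
\end{prop}

\begin{proof}
Let $n'\ge n$ be such that $r_n=b_{n'}/b_n\to r\in[1,\infty)$. For every Borel set $E$,
\begin{equation}\label{eq:compare}
\Lambda_{n'}^{\lambda_{n'}}(E)=r_n^{-2}\int_{r_nE}e^{\ell_n(y)}\Lambda_n^{\lambda_n}(dy),\qquad \ell_n(y)=\ln(n'/n)+(\lambda_{n'}-\lambda_n)b_ny .
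\end{equation}
Let $\Sigma$ be the support of $\Lambda$, and assume that $r>1$ or that $\Sigma$ has at least two points. We claim that the coefficients of $\ell_n$ are bounded.

The slope cannot tend to $+\infty$, since $\ell_n(0)\ge0$ and $\Lambda$ charges $(0,\infty)$. Next, there are $y_1\in\Sigma$ and $y_2\in r\Sigma$ with $y_1<y_2$. By \eqref{eq:compare}, $\ell_n$ is bounded above at some point near $y_1$, and bounded below at some point near $y_2$. So the slope cannot tend to $-\infty$. The intercept is then bounded as well, because $\Lambda\neq0$. This proves the claim.

Since $b_{n+1}/b_n\to1$, every $r>1$ can be obtained in this way. Hence
\[
\Pi(r\,dy)=C(r)e^{l(r)y}\,\Pi(dy),\qquad r>1,
\]
for some $C(r)>0$ and $l(r)\in\R$. In particular $\Pi$ has support $(0,\infty)$. Composing two dilations in both orders gives $sl(r)+l(s)=rl(s)+l(r)$, so $l(r)=-\eta(r-1)$ for some $\eta$. Every dilation thus multiplies $e^{\eta y}\Pi$ by a constant. Therefore $\Pi(dy)=c_0y^{-1-\alpha}e^{-\eta y}dy$ for some real $\alpha$. As $\Pi$ is a L\'evy measure, $\alpha<2$ and $\eta\ge0$.

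Set $\lambda_n'=\lambda_n+\eta/b_n$. Then $\Lambda_n^{\lambda_n'}\to\Lambda(\{0\})\delta_0+c_0y^{1-\alpha}dy$. Apply \eqref{eq:compare} to these tilts with $n'=2n$, and let $r$ be any limit point of $b_{2n}/b_n$. We obtain
\[
(\lambda'_{2n}-\lambda'_n)b_n\to0,\qquad r^\alpha=2,\qquad \Lambda(\{0\})=2r^{-2}\Lambda(\{0\}).
\]
So $\alpha>0$, $\Lambda(\{0\})=0$ and $b_{2n}/b_n\to2^{1/\alpha}$. Since $\lambda'_n\to0$,
\[
|\lambda_n'|\le\sum_{j\ge0}|\lambda'_{2^{j+1}n}-\lambda'_{2^jn}|=o(1/b_n).
\]
Hence $n\mu(b_n\,dy)\to c_0y^{-1-\alpha}dy$ vaguely on $(0,\infty)$. Summing over the intervals $(b_{2^jn},b_{2^{j+1}n}]$ gives $n\mu((ub_n,\infty))\to c_0u^{-\alpha}/\alpha$. The mean of $\mu$ is finite, so $\alpha\ge1$.

Finally, $\lambda_nb_n\to-\eta$ and $Z$ is non-lattice. Set $x_{i+1}=x_i+b(x_i)$. By \eqref{eq:flat}, the ratio of the $\mu$-masses of two consecutive intervals $(x_i,x_{i+1}]$ tends to $e^{\eta}$. These masses are summable, so $\eta=0$.
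\end{proof}

\subsection{The domain of attraction}\label{sec:da}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $\alpha<2$, use Proposition \ref{prop:stable}. The function $g$ built in Section \ref{sec:nec} satisfies $g'(a_n)=\lambda_n+o(1/b_n)$.

Let $\Lambda=\sigma^2\delta_0$. We must show that $v(x)=\sum_{y\le x}y^2\mu_y$ is slowly varying. If it is not, then $x^2\mu((x,2x])\ge cv(x)$ along a sequence $x\to\infty$. Take $K$ as in Lemma \ref{lem:second} with $\e=1/2$, and let $N$ be the largest integer with $Kb_N\le x$.

If $n$ is of order $N$, then $b_n$ is of order $x$. Since $\Lambda_n^{\lambda_n}\to\sigma^2\delta_0$,
\[
\sum_{x<y\le2x}y^2\mu_ye^{\lambda_ny}=o\Big(\sum_{y\le x}y^2\mu_ye^{\lambda_ny}\Big).
\]
By our choice of $x$, this forces $\lambda_nb_n\to-\infty$, uniformly for $n$ of order $N$. In particular $b_N^2\le CNv(x)$, and so $\mu((x,2x])\ge c/N$. Set $A=4/\gamma$ and $Q=\sum_{N/(2A)\le n\le N}q_n$. We bound $Q$ in two incompatible ways.

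Tile $[\gamma N/(8A),3N]$ by consecutive intervals $(z,z+b(z)]$. By \eqref{eq:flat}, each of them has at least $R$ times the mass of the previous one, where $R\to\infty$. At least $cN/x$ of them lie in $[N,2N]$, and $\mu([N,\infty))\le1/N$. So $J=[\gamma N/(4A),N]$ satisfies $\mu(J)\le CR^{-cN/x}/N$. For $n$ in the sum defining $Q$, we have $\Delta_n\in J$ with probability at least $1/2$. Hence $q_n\le2n\sum_{k\in J}\mu_k\P(V_{n-1}=k)$. The Green function of $V$ is bounded, and therefore $Q\le CR^{-cN/x}$.

Now take $L=x$ in Lemma \ref{lem:second}. Given $\xi_1\in(x,2x]$, with high probability $V$ returns to $0$ by time $Ax$ without another $\xi_i$ exceeding $x$. Thus $\sum_{x<j\le Ax}e_j\ge c/N$. Set $Q_l=\sum_{lx<n\le1+lAx}q_n$, so that $Q_0=\mu_0$. The second inequality of the lemma gives $Q_l\ge(clx/N)Q_{l-1}$ as long as $1+lAx\le N$. For the largest such $l$,
\[
Q\ge Q_l\ge\mu_0\,l!\,(cx/N)^l\ge e^{-CN/x}.
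\]
Since $N/x\to\infty$ and $R\to\infty$, this is a contradiction.
\end{proof}

\subsection{Local estimates}

In this subsection we assume only (C0) and (C2). They imply that $m_L(g'(x))\to\m$ when $L$ is of order $b(x)$, and that $x=O(b(x)^2)$.

\begin{lem}\label{lem:llt}
Fix $C_0\ge1$. There are $\delta,c,C>0$ with the following property. If $x$ is large, $L\ge b(x)/C_0$, $\lambda\ge g'(x)$ and $\varphi_L(\lambda)\le2$, then $\chi(\theta)=\E^{\lambda,L}[e^{i\theta\xi_1}]$ satisfies
\[
|\chi(\theta)|^x\le C\exp(-c|\theta b(x)|^\delta),\qquad|\theta|\le\pi .
\]
\end{lem}

\begin{proof}
Set $v_x(r)=\sum_{y\le r}(y-\m)^2\mu_ye^{g'(x)y}$ and $R(r)=xv_x(r)/r^2$. Let $r_0\le r\le b(x)$, with $r_0$ a large constant, and choose $z\le x$ with $b(z)\sim r$. By (C2), $v_z(r/2)\ge\frac38v_z(r)$ and $zv_z(r/2)\ge cr^2$.

If $g'(x)\le g'(z)$, then $v_x(r/2)/v_x(r)\ge v_z(r/2)/v_z(r)$, so $R(r/2)\ge\frac32R(r)$. Otherwise $v_x\ge v_z$, so $R(r/2)\ge cx/z\ge c(b(x)/r)^\delta$ for small $\delta$. Starting from $R(b(x))\ge c$ and halving $r$ repeatedly, we get $R(r)\ge c(b(x)/r)^\delta$ for all $r\in[r_0,b(x)]$.

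For $C_0/b(x)\le|\theta|\le1/r_0$ and $r=1/|\theta|$, it follows that
\[
1-|\chi(\theta)|^2\ge c\sum_{y\le r}\mu_0\mu_ye^{g'(x)y}(1-\cos\theta y)\ge cR(r)/x .
\]
For $1/r_0\le|\theta|\le\pi$, aperiodicity gives $|\chi(\theta)|\le1-c$. For $|\theta|\le C_0/b(x)$ the bound is trivial.
\end{proof}

By Fourier inversion, in this setting
\begin{equation}\label{eq:conc}
\sup_z\P^{\lambda,L}(V_i=z)\le C/b(x)\qquad\text{for } i\ge x/3.
\end{equation}
Moreover, convergence in distribution of $V_i$ at scale $b(x)$ implies the local limit theorem.

Let $Y^{(K)}$ be defined by \eqref{eq:LK}, with $\Lambda_{\alpha,\sigma}$ restricted to $[0,K]$. Its characteristic function is a Schwartz function, so $-Y^{(K)}$ has a Schwartz density $f_K$. This density is positive. Indeed, it is the convolution square of a continuous density of the same type, whose support is $\R$ because $\alpha\ge1$ \cite[Theorem 24.10]{Sat99}. For $K\ge1$, $f_K$ is the convolution of $f_1$ with a probability measure. Hence
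\begin{equation}\label{eq:dri}
\sup_{K\ge1}\ \sum_{i\in\mathbb Z}\ \sup_{[i,i+1]}f_K<\infty .
\end{equation}

\subsection{Necessity of the criterion}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:1} (i)]
We know that $\Lambda=\Lambda_{\alpha,\sigma}$, so $Z$ is non-lattice. It remains to check $(C_{\alpha,\sigma})$.

For large $x$, choose $n$ with $a_n=x+o(b_n)$, and set $\ell_x(k)=\lambda_nk+\ln(c_nb_n)$. By \eqref{eq:flat}, if $x'-x=O(b(x))$, then the affine function $\ell_{x'}-\ell_x$ tends to $0$ uniformly on intervals $x+O(b(x))$. Let $x_{i+1}=x_i+b(x_i)$. On $[x_i,x_{i+1}]$, define $g$ by interpolating from $\ell_{x_i}$ to $\ell_{x_{i+1}}$ with a fixed smooth step function, rescaled to this interval. Then $g(x)=\ell_x(x)+o(1)$, $g'(x)=\lambda_n+o(1/b_n)$, and (C0) holds. Conditions (C1) and (C2) follow from Proposition \ref{prop:structure}.

To prove (C3), write $b=b_n$ and $\lambda=g'(x)$. Fix $K_0$ and $A$ such that
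\[
\P(D_{n+1}\le K_0b,\ |\Delta_{n+1}-x|\le Ab)\ge1/2
\]
for large $x$. Set $\Theta=\varphi_{K_0b}(\lambda)^ne^{-\lambda(n-x)}$. By \eqref{eq:law}, \eqref{eq:tilt}, \eqref{eq:conc} and (C1), we have $q_{n+1}\le Cn\Theta e^{-g(x)}$.

Under $\P^{\lambda,K_0b}$, the mean of $V_n$ is $x+O(b)$. The local limit theorem and the positivity of $f_{K_0}$ therefore give
\[
\P(S_{n-1}=n-s,\ M_{n-1}\le K_0b)\ge c\,\Theta\,e^{\lambda(s-x)}/b\qquad\text{for }|s-x|\le b .
\]
For $K\ge K_0$, we count configurations with exactly two terms $y,k$ above $Kb$:
\[
q_{n+1}\P(D_{n+1}>Kb)\ge\frac{cn^2\Theta}{b}\sum_{Kb<y\le2x/3}\mu_y\sum_{k:\,|k+y-x|\le b}\mu_ke^{\lambda(k+y-x)} .
\]
In the inner sum, the function $k\mapsto\lambda(k+y-x)-g(k)$ is affine up to $o(1)$, and equals $-g(x-y)$ at the midpoint. It is thus at least $-g(x-y)-o(1)$ on one half of the range. By (C1), the inner sum is at least $cbe^{-g(x-y)}$. Hence
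\[
n\sum_{Kb<y\le2x/3}\rho_x(y)\le C\,\P(D_{n+1}>Kb),
\]
with $C$ independent of $K$. Lemma \ref{lem:second} now gives (C3).
\end{proof}

\subsection{Sufficiency of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:1} (ii)]
We study the tree of size $n+1$ and write $b=b_n$. Let $K$ be a large constant and $L=Kb$. Constants that depend on $K$ are written $c_K,C_K$. Note that $b(s)$ is of order $b$ for $s\in[\gamma n/5,n]$.

\smallskip\emph{Step 1: the centering.} For $s\in[\gamma n/5,n]$, set
\[
\Phi_L(s)=s-n(1-m_L(g'(s)))=s-\E^{g'(s),L}[V_n].
\]
By (C2), $m_L(g'(s))\to\m$ and $nm_L'(g'(s))\le C_Kb^2$, uniformly in $s$. So $\Phi_L'=1+o(1)$, by (C0). The same holds with $b$ in place of $L$. Therefore $\Phi_b$ has a unique zero $a=a_n\sim\gamma n$, and $\Phi_L(a)=O(b)$.

Put $\lambda=g'(a)$. For $0\le h\le b$, we have $n(m_{b_{n+h}}(\lambda)-m_b(\lambda))=o(b)$, because $\Lambda_{\alpha,\sigma}$ has no atom at $1$. It follows that $a_{n+h}=a+\gamma h+o(b)$. So the centering is regular.

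\smallskip\emph{Step 2: the large jumps.} Set
\[
\mu_+=\mu\one_{(L,\infty)},\qquad U_j=\binom{n+1}{j}\mu_0^{1-j}\mu_+^{*j},\qquad\nu(s)=\P(V_n=s,\ M_n\le L).
\]
For $j\ge1$, consider the event that $S_{n+1}=n$ and that exactly $j$ terms exceed $L$, with sum $s$. Its probability is at most $U_j(s)\nu(s)$, as one sees by appending $j-1$ zeros to the small terms. For $j=1$ there is equality.

Call $(x,x+b(x)]$ a \emph{block}, and set $\|U\|_x=b(x)^{-1}\sum_{x<s\le x+b(x)}U(s)e^{g(s)}$. By (C3), there is $\delta=\delta(K)$, tending to $0$ as $K\to\infty$, such that for large $n$
\[
x\sum_{L<y\le2x/3}\rho_x(y)\le\delta,\qquad L/2\le x\le2n .
\]
For $k_0\ge L$, define $T_0=\mu_+\one_{[k_0,\infty)}$ and $T_{l+1}(s)=\sum_{L<y\le s/2}\mu_yT_l(s-y)$. We claim that
\begin{equation}\label{eq:kesten}
\sup_{x\le n}\|T_l\|_x\le2(C\delta/k_0)^l .
\end{equation}
For $l=0$ this is (C1). For the inductive step, take a block $(x,x+b(x)]$ which meets $[k_0,\infty)$, so that $x\ge k_0/2$. The relevant values of $y$ are at most $2x/3$. On the block, $s\mapsto g(s)-g(s-y)$ is affine up to $o(1)$, so
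\[
\mu_ye^{g(s)-g(s-y)}\le2\rho_x(y)+2\rho_{x+b(x)}(y).
\]
The block translated by $-y$ is covered by a bounded number of blocks starting before $x$. Summing over $y$ proves \eqref{eq:kesten}.

Among $j$ terms with sum $s$, a largest one is at least $s/j$. Placing it first, we see that $\mu_+^{*j}\le jT_{j-1}$ on $(x,\infty)$, for $k_0=L\vee(x/j)$. Thus $\|U_j\|_x\le Cn(C\delta n/k_0)^{j-1}/(j-1)!$. For large $K$, this gives
\begin{equation}\label{eq:U}
\sum_{j\ge2}\|U_j\|_x\le C\delta n\quad(\gamma n/5\le x\le n),\qquad\sum_{j\ge1}\|U_j\|_x\le Cne^{n/L}\quad(x\le n).
\end{equation}

\smallskip\emph{Step 3: the central window.} Set $H(t,s)=n\ln\varphi_L(t)-t(n-s)$, so that $\nu(s)=e^{H(t,s)}\P^{t,L}(V_n=s)$ for every $t$. Let $\Omega=ne^{H(\lambda,a)-g(a)}$. Under $\P^{\lambda,L}$, the variable $(V_n-a)/b$ converges in distribution to $-Y^{(K)}$. By the local limit theorem, uniformly for $s=a+O(b)$,
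\begin{equation}\label{eq:central}
n\nu(s)e^{-g(s)}=\frac\Omega b\Big(f_K\Big(\frac{s-a}b\Big)+o(1)\Big).
\end{equation}
Together with (C1), this shows that $\Omega^{-1}\sum_sU_1(s)\nu(s)\delta_{(s-a)/b}$ converges vaguely to $f_K(x)dx$. By \eqref{eq:U} and \eqref{eq:dri}, the terms with $j\ge2$ in a fixed window $|s-a|\le Ab$ contribute at most $(C\delta+o(1))\Omega$. Here $C$ depends neither on $A$ nor on $K$.

\smallskip\emph{Step 4: the range $s>\gamma n/4$.} We show that
\begin{equation}\label{eq:decay}
n\nu(s)e^{-g(s)}\le C_K\frac\Omega b\,e^{-|s-a|/b},\qquad\gamma n/5\le s\le n .
\end{equation}
By \eqref{eq:central}, we may assume that $d=|s-a|/b$ is at least a large constant $A_K$.

Suppose that $s>a$. The derivative of $H(g'(s),s)-g(s)$ is $g''(s)\Phi_L(s)$. So this function exceeds its value at $a$ by at most $o(d^2)$. Under $\P^{g'(s),L}$, the event $V_n=s$ requires an upward deviation $\Phi_L(s)\ge db/2$. One of the two halves of the walk must therefore exceed its mean by $db/4$. Since $\xi_1\ge0$, we have $\P(V_i-\E V_i\ge z)\le\exp(-z^2/(2i\E\xi_1^2))$, and here $n\E\xi_1^2\le C_Kb^2$. Applying \eqref{eq:conc} to the other half, we get $\P^{g'(s),L}(V_n=s)\le(C/b)e^{-c_Kd^2}$. This proves \eqref{eq:decay} for $s>a$.

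Suppose that $s\le s_0:=a-A_Kb$. Define $\lambda^*(s)$ by $\E^{\lambda^*(s),L}[V_n]=s$, and set $H^*(s)=H(\lambda^*(s),s)=\min_tH(t,s)$. Then $(H^*)'=\lambda^*$. We have $\Phi_L(s)\le-A_Kb/2$, whereas raising the tilt from $g'(s)$ to $g'(s)+1/b$ lowers $\E V_n$ by at most $C_Kb$. So $\lambda^*(s)\ge g'(s)+1/b$ if $A_K$ is large. Integrating, and using $H^*(s_0)\le H(\lambda,s_0)$, we obtain
\begin{equation}\label{eq:Hstar}
ne^{H^*(s)-g(s)}\le C_K\Omega e^{-d}.
\end{equation}
By Lemma \ref{lem:lln}, $\lambda^*(s)\to0$ and $\varphi_L(\lambda^*(s))\to1$. So \eqref{eq:conc} applies, and \eqref{eq:decay} follows.

By \eqref{eq:U} and \eqref{eq:decay}, the terms with $j\ge1$, $s>\gamma n/4$ and $|s-a|>Ab$ contribute at most $C_Ke^{-A/2}\Omega$.

\smallskip\emph{Step 5: the range $s\le\gamma n/4$.} Set $z=\gamma n/2$, $\lambda^+=\lambda^*(z)$ and $u(s)=e^{\lambda^+s-g(s)}$. By \eqref{eq:tilt} and \eqref{eq:conc}, this range, including the term $j=0$, contributes at most
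\begin{equation}\label{eq:left}
\frac Cb\,e^{H(\lambda^+,0)}\Big(1+\sum_{j\ge1}\sum_{s\le\gamma n/4}U_j(s)e^{\lambda^+s}\Big).
\end{equation}
By (C2), (C3) and Scheff\'e's lemma, there is a constant $y_0$, which we may take arbitrarily large, such that
\[
\sum_{y_0<y\le2s/3}y\rho_s(y)\le\gamma/16\qquad\text{for all } s.
\]
Since $m_L(\lambda^+)=\m+\gamma/2$ and $\lambda^+\to0$, the weights $p(y)=y\mu_ye^{\lambda^+y}$, for $y_0<y\le L$, have total mass at least $\gamma/4$. Let $y_*$ be a median of these weights, and set $T=\sum_{y_*/2\le s\le z-L}u(s)$.

We have $p(y)u(s)=y\rho_{s+y}(y)u(s+y)$. Sum this over $y_0<y\le y_*$ and over the values of $s$ appearing in $T$. For these, $y\le2(s+y)/3$. We get $\frac\gamma8T\le\frac\gamma{16}\sum_{y_*/2\le s\le z}u(s)$, that is,
\begin{equation}\label{eq:transport}
T\le\sum_{z-L<s\le z}u(s).
\end{equation}

Next, let $U\ge0$ be supported in $[y_*,\gamma n/4]$. Then
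\[
\sum_sU(s)e^{\lambda^+s}\le CT\sup_{x\geq y_*-1}\|U\|_x .
\]
Indeed, tile the support by blocks. On the enlarged block $[x-b(x),x+2b(x)]$, the function $\ln u$ is within $1$ of an affine function. So $b(x)$ times the maximum of $u$ on the block is at most $C$ times the sum of $u$ over the enlarged block. The enlarged blocks have bounded overlap and lie in $[y_*/2,z-L]$.

Apply this bound to $U=\mu\one_{[y_*,L]}$. It gives $\gamma/(8L)\le CT$, so $1\le CnT$. Apply it then to $\sum_{j\ge1}U_j$, restricted to $s\le\gamma n/4$, and use \eqref{eq:U}. The bracket in \eqref{eq:left} is thus at most $Cne^{n/L}T$.

Since $\lambda^+\ge g'(z)$, we have $u(s)\le2u(z)$ for $z-L<s\le z$. By \eqref{eq:transport} and \eqref{eq:Hstar}, the quantity \eqref{eq:left} is at most
\[
C_Kne^{n/L}e^{H^*(z)-g(z)}\le C_K\Omega\exp\Big(\frac n{Kb}-\frac{\gamma n}{3b}\Big).
\]
This is $o(\Omega)$ when $K>3/\gamma$.

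\smallskip\emph{Step 6: conclusion.} Let $n\to\infty$ and then $A\to\infty$. The terms with $j=1$ contribute $(1+o(1))\Omega$ to $q_{n+1}$, and all the others at most $(C\delta+o(1))\Omega$. So $\limsup\P(D_{n+1}>Kb)\le C\delta(K)$. Conditionally on $j=1$, the variable $(\Delta_{n+1}-a)/b$ converges in distribution to $-Y^{(K)}$. Letting $K\to\infty$ gives the limit $-Y_{\alpha,\sigma}$.

Finally, fix $u>0$ and take $K>u$. Repeat Step 3 with the cutoff $ub$ and the same $\lambda$. This replaces $f_K$ by $f_u$, up to translation, and multiplies $\Omega$ by $(\varphi_{ub}(\lambda)/\varphi_L(\lambda))^n\to e^{-\Pi((u,K])}$. Here $\Pi$ is the L\'evy measure of $Y_{\alpha,\sigma}$. Hence $\P(D_{n+1}\le ub)\to e^{-\Pi((u,\infty))}$, which is the stated limit.
\end{proof}

\subsection{The classical normalization}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $(C^\circ)$ be Condition $(C_{\alpha,\sigma})$ with the extra requirement $b(x)g'(x)\to0$. We first make it explicit.

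Condition (A1) amounts to \eqref{eq:flat} with $a_n=\gamma n$ and $\lambda_n=0$. By the interpolation of Section \ref{sec:nec}, it is equivalent to the existence of $g$ satisfying (C0), (C1) and $bg'\to0$. For such a $g$, (C2) says that $\Lambda_n^0\to\Lambda_{\alpha,\sigma}$. This is the classical condition for $(S_n-nm_{b_n}(0))/b_n\cvd Y_{\alpha,\sigma}$, and for $\alpha<2$ it is equivalent to \eqref{eq:tail}.

Moreover, for $x=\gamma n$ and $y\le2x/3$, the mass $\mu(I_n-y)$ is of order $b_ne^{-g(x-y)}$, uniformly. The probability in (A2) lies between $1$ and $2$ times $\sum_{Kb_n<y\le2x/3}\mu_y\mu(I_n-y)$. So (A2) is equivalent to (C3). The conditions on $\mu$ in both assertions are therefore equivalent to $(C^\circ)$, where in (i) we choose $\alpha,\sigma$ so that $Y$ is a translate of $Y_{\alpha,\sigma}$.

Assume $(C^\circ)$. The centering of Theorem \ref{thm:1} (ii) is then $n(1-m_{b_n}(0))+o(b_n)$. So $\Delta_n$ and $n-S_n$ have the same limit under the same normalization. This proves sufficiency in both assertions.

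For $\alpha<2$, necessity follows from Theorems \ref{thm:1} and \ref{thm:2}. It remains to treat (i) with $\alpha=2$. By Theorem \ref{thm:1}, $(C_{2,\sigma})$ holds and the associated centering is $a_n=\gamma n+o(b_n)$. Writing $b=b_n$ and $\lambda=g'(a_n)$, we get $m_b(\lambda)=\m+o(b/n)$. By Theorem \ref{thm:2}, $v(x)=\sum_{y\le x}y^2\mu_y$ is slowly varying, so $m_b(0)=\m+o(v(b)/b)$. On the other hand, $m_b'(0)\ge cv(b)$ and $m_b'(\lambda)\ge cb^2/n$. These variances change by bounded factors over distance $1/b$. If $|\lambda|b$ stayed away from $0$ along a subsequence, we would get
\[
|m_b(\lambda)-m_b(0)|\ge c\,(v(b)/b+b/n),
\]
a contradiction. So $\lambda b\to0$, and $(C^\circ)$ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The tail of $\mu$ is equivalent to a multiple of $x^{-\theta}$, so $(S_n-\m n)/B_n\cvd Y$ for a suitable multiple $B_n$ of $n^{1/\alpha}$. Near $n$, the gaps in the support have order $n^{1-1/r}$. If $r\ge\alpha/(\alpha-1)$, then for small $u$ the interval $(\gamma n,\gamma n+uB_n]$ has zero mass infinitely often, and (A1) fails.

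Otherwise the gaps are $o(B_n)$. Then $\mu((x,x+uB_n])\sim c'uB_nx^{-1-\theta}$ for $x$ of order $n$, which gives (A1). It also bounds the ratio in (A2) by $Cn\mu((KB_n,\infty))$, which gives (A2).
\end{proof}

\subsection{An anomalous scale}

\begin{proof}[Proof of Theorem \ref{thm:4}]
We take $\mu_k=\frac12k^{-3}e^{-h(k)}$ for $k\ge1$, where $h$ is concave, $h(0)=0$, $h'(0)=1$ and $h'\downarrow0$. Such a distribution is non-generic. On $[2^i,2^{i+1}]$, we let $h'$ decrease by an amount $d_i$, following a fixed smooth profile.

The numbers $d_i$ are chosen in stages $j=0,1,\dots$, and stage $j$ lowers $h'$ from $2^{-j}$ to $2^{-j-1}$. It begins with a long run of zeros. We then take
\[
d_i=\min\big(2d_{i-1}+2^{-i},\ 1/(i\ln i)\big),
\]
and shorten the last term as needed. The stage ends because $\sum1/(i\ln i)=\infty$. Note that $h''(x)=o(1/(x\ln x))$. Set
\[
I(y)=h(y)-yh'(y),\qquad v(x)=\sum_{y\le\sqrt x}(y-\m)^2\mu_ye^{yh'(x)} .
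\]
The function $I$ is nondecreasing, and $c\le v(x)\le C\ln x$ for large $x$.

If the runs of zeros are long enough, then $h'(x)\ge1/\ln x$ for large $x$, and $I\to\infty$. The first property gives $\mu_k\le e^{-k/\ln k}$. If $h$ is affine on $[X,X']$, then $h(y)-yh'(X')=I(X)$ on this interval, so that
\[
v(X')\ge ce^{-I(X)}\ln(\sqrt{X'}/X).
\]
We can therefore also make $v$ unbounded.

We check that $v$ is slowly varying. Let $2^i\le x<2^{i+1}$, $x\le x'\le2x$ and $d=d_{i-1}$. Then $h'(x)-h'(x')\le C(d+1/x)$, and $h(y)-yh'(x)\ge I(y)+dy$ for $y\le\sqrt{x'}$. Hence
\[
|v(x')-v(x)|\le Ce^{-I(\sqrt x)}+C(d+1/x)\sum_{y\le\sqrt x}e^{-I(y)-dy}\longrightarrow0 .
\]

Let $(b_n)$ be a regular scale equivalent to $\sqrt{nv(n)}$, and set $g(x)=h(x)+3\ln x+\ln2$ for $x\ge1$. Conditions (C0) and (C1) are clear. By concavity, $h(y)+h(x-y)-h(x)\ge I(y\wedge(x-y))$. Thus $\rho_x(y)\le Cy^{-3}e^{-I(y/2)}$ for $1\le y\le2x/3$. This gives the first part of (C2) by dominated convergence. It also shows that $x\sum_{\e\sqrt x<y\le2x/3}\rho_x(y)\to0$ for every $\e>0$. Condition (C3) follows, and the sum in the second part of (C2) is equivalent to $v(x)$ for every $u$. So $(C_{2,1})$ holds, and Theorem \ref{thm:1} (ii) concludes the proof.
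\end{proof}

\section{Extensions and comments}

\textbf{Stretched exponential weights.} Let $\mu_k=ce^{-k^\beta}$ for $k\ge1$, with $0<\beta<1$. There is $\vartheta<1$ such that $x^\beta-(x-y)^\beta\le\vartheta y^\beta$ for $y\le2x/3$. By dominated convergence, $(C_{2,\sigma})$ holds with $b_n=\sqrt n$, $\sigma^2=\Var(\xi_1)$ and $g(x)=x^\beta-\ln c$ for $x\ge1$. Theorem \ref{thm:1} thus recovers the Gaussian limit known from \cite{Nag68,AGL13}. By Theorem \ref{thm:3}, the form \eqref{eq:K} holds exactly when $\beta<1/2$.

\medskip\noindent\textbf{Arbitrary normalizations.} Our results put no restriction on the tail of $\mu$, but they do assume that the normalization is regular, as the one in \eqref{eq:K} is. This assumption is essential to our proofs of Lemma \ref{lem:second} and Proposition \ref{prop:structure}. We have not proved that the limit must be stable when $(a_n)$ and $(b_n)$ are completely arbitrary, and we do not know of a counterexample.

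\end{document}
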